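\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{notation}{Notation}

\newcommand{\CC}{\mathbb C}
\newcommand{\cK}{\mathcal K}\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}\newcommand{\cU}{\mathcal U}
\newcommand{\G}{\mathfrak g}
\newcommand{\pa}{\partial}\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}\newcommand{\eps}{\epsilon}
\newcommand{\bfe}{\mathbf e}\newcommand{\bff}{\mathbf f}
\newcommand{\bfh}{\mathbf h}
\newcommand{\bfx}{\mathbf x}\newcommand{\bfy}{\mathbf y}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title[Local factors of quantum current algebras]
{Quantum current algebras in higher genus and their local factors}
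\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Enriquez and Rubtsov
that expresses the quantum current algebra of a curve with a rational
differential as a tensor product of local algebras with a common
central generator. The isomorphism multiplies the currents by
exponentials of Cartan fields. No coproduct, twist or
Poincar\'e-Birkhoff-Witt theorem is used. At a multiple pole of the
differential, the local factor we obtain retains the residue.
\end{abstract}

\maketitle

In \cite{ER1,ER2}, B. Enriquez and V. Rubtsov attached a quantum
current algebra $U_\hbar\G$ to a complex curve $X$, a rational
differential $\omega$ and a finite set $S$ containing its zeroes and
poles. In \cite{ER3}, they studied the algebras attached to the
differentials $z^ndz$ and presented them as building blocks for the
general case. Let a prime denote omission of the derivation generator,
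and let $n_s$ be the order of $\omega$ at $s$. Then
\cite[Thm.~3.1]{ER3} says that $U_\hbar\G'$ is the tensor product of
the $U_{\hbar,z^{n_s}dz}\G'$, $s\in S$, with their central generators
identified. The purpose of this paper is to prove this directly from
the defining relations.

Let us recall the earlier proofs. For the rational curve with
$\omega=dz$, Enriquez and G. Felder wrote the isomorphism in terms of
$L$-operators \cite{EF}. The general argument of \cite{ER3} composes an
iterated quasi-Hopf coproduct with specialization morphisms, and then
compares classical limits. It rests on the factorization of a twist
and on the Poincar\'e-Birkhoff-Witt results of \cite{ER2}. We know of
no other proof.

Our argument is the following. The curve enters the relations only
through one operator $p$ on the sum of the local fields
(sect.~\ref{review}). In sect.~\ref{dressing}, we write the relations
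in a form that makes sense for a larger class of operators, and we show
that a change of generators leads from any operator of this class to
any other. In sect.~\ref{local}, we choose an operator that does not
mix the points of $S$. The relations are then those of a tensor
product.

Multiplying currents by Cartan exponentials is a known device. It is
used in \cite[sect.~4]{ER1} to vary auxiliary choices on a fixed curve,
in \cite[sects.~2 and 4.2.3]{ER3} at level zero, and in \cite{JKOS} to
pass from trigonometric to elliptic currents. What we add is that an
\emph{arbitrary} regular change of the structure function can be
absorbed in this way, with the central generator present and the
Cartan modes not commuting. The operator ideals we use are those of
Tate \cite{T}, and we write the vertex relations essentially as in
\cite{EPR}.

One point of the statement needs care. The proof in \cite{ER3} starts
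from coordinates in which $\omega=z^{n_s}dz$. Wherever such a
coordinate exists, Thm.~\ref{main} gives the factor of \cite{ER3}. At a
simple pole of any residue $c$ it also gives the factor of \cite{ER3},
namely the quantum affine algebra, with parameter $\hbar/c$. At a
multiple pole of residue $c\neq0$ there is no such coordinate, and the
argument of \cite{ER3} does not apply. Thm.~\ref{main} covers this case
too, with the factor attached to $(z^{n_s}+c/z)dz$. We do not prove
that $c$ can be replaced by $0$ in this factor, as the wording of
\cite{ER3} would have it, and we do not expect this to hold.

\section{Review of quantum current algebras}\label{review}

\subsection{Operators and kernels}

Let $S$ be a finite set, $\cK=\oplus_{s\in S}\CC((z_s))$, and let
$\omega=(\omega_s)$ be a collection of nonzero differentials. Set
$$
\langle\eps,\eta\rangle=\sum_s\res_s(\eps\eta\,\omega),\qquad
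\pa\eps=d\eps/\omega,\qquad
\cO_m=\oplus_s z_s^m\CC[[z_s]].
$$
We denote by $\delta(z,w)$ the delta-function of this pairing and by
$*$ the adjoint, so that $\pa^*=-\pa$. Let $\cK^{(n)}$ be the product,
over $S^n$, of the rings
$\CC[[w_1,\dots,w_n]][w_1^{-1},\dots,w_n^{-1}]$.

\begin{notation}
Let $\hbar$ be a formal variable and $K$ the central generator. For a
vector space $V$, put $V_\hbar=V[K][[\hbar]]$. Elements of
$\cK^{(n)}_\hbar$ are called \emph{regular}. We set
$$
q=e^\hbar,\qquad T=\frac{\sinh(\hbar\pa)}{\hbar\pa},\qquad
\si=q^{K\pa}.
$$
An index on an operator shows the variable on which it acts.
\end{notation}

Since $\si$ is a ring automorphism of $\cK_\hbar$, we have
\begin{equation}\label{shift}
\si_z\delta(z,w)\cdot\varphi(w)=\si_z\delta(z,w)\cdot(\si\varphi)(z).
\end{equation}

Let $\cE=\operatorname{End}_{\mathrm{cont}}(\cK)_\hbar$. For $A\in\cE$,
define
$$
A^\dagger=TA^*T^{-1},\qquad G_A(z,w)=(AT)_z\,\delta(z,w).
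$$
Then $\dagger$ is an anti-involution, $\si^\dagger=\si^{-1}$, and
$$
B_zG_A=G_{BA},\qquad B_wG_A=G_{AB^\dagger},\qquad
G_A(w,z)=G_{A^\dagger}(z,w).
$$

Let $\cI_+\subset\cE$ consist of the series each of whose coefficients
has its image in some $\cO_m$, and $\cI_-$ of those each of whose
coefficients vanishes on some $\cO_m$. These are two-sided ideals,
exchanged by $\dagger$. Set $\cI_0=\cI_+\cap\cI_-$. The kernels $G_A$,
$A\in\cI_+$, are the Laurent series in $z$ with coefficients in $\cK$
(order by order in $\hbar$). For $\cI_-$, exchange $z$ and $w$. For
$\cI_0$, the kernels are the regular functions. In each case they form
a ring, so $q^{2G_A}$ is defined.

\subsection{Fields and relations}

We work in the completed tensor algebra of \cite{ER2},
$$
F=\Big(\bigoplus_{n\ge0}(\cK e\oplus\cK f\oplus\cK h)^{\hat\otimes n}
\Big)_\hbar,\qquad \cK^{\hat\otimes n}=\cK^{(n)}.
$$
The coefficient of each power of $\hbar$ ranges over a union of
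linearly compact spaces (bound the degrees and the orders of the
poles), which is given the inductive limit topology. The algebra
defined by some relations is the quotient of $F$ by the closed ideal
generated by their modes. Completed tensor products are defined in the
same way, by the relations of the factors and the commutation of
distinct factors.

For $x=e,f,h$, the field $x(z)$ is defined by
$\langle x(z),\eps(z)\rangle=x[\eps]$. We write $(Ax)(z)=A_zx(z)$.
Products of fields in distinct variables can be paired with regular
functions, so identities between them can be multiplied by regular
functions.

For $A\in\cI_\pm$, the exponential $q^{Ah}$ is a field. Indeed, the
$n$th term of its $\eps$-mode is given by the function
$\langle\eps(z),\prod_{i=1}^nA_z\delta(z,w_i)\rangle$, which is regular
in the $w_i$. If $A\in\cI_0$, the product is regular in $z$ as well, so
$q^{(Ah)(z)}$ can be multiplied on either side by a field in the same
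variable $z$. Substituting fields for $e,f,h$ defines a continuous
endomorphism of $F$.

\begin{notation}
For $A\in\cI_\pm$, we write $x(z)x(w)\approx q^{2G_A}x(w)x(z)$ for the
set of relations $u\,x(z)x(w)=v\,x(w)x(z)$, where $u,v$ run over all
regular functions such that $v=uq^{2G_A}$.
\end{notation}

\subsection{The algebra $U_\hbar\G'$}\label{global}

Let now $\cK$ be the sum of the local fields of $X$ at the points of
$S$, and let $R\subset\cK$ be the ring of functions regular outside
$S$. The construction of \cite{ER2,ER3} uses a Lagrangian complement
$\La$ of $R$, commensurable with $\cO_0$, dual bases $(r^i),(\la_i)$ of
$R$ and $\La$, and an element $\tau\in(R\otimes R)[[\hbar]]$ such that
$\tau+\tau^{(21)}=\sum_i(Tr^i\otimes\la_i-r^i\otimes T\la_i)$. Define
operators $P$ and $p$ by
$$
P_z\delta(z,w)=\sum_i(T\la_i)(z)r^i(w)+\tau(z,w),\qquad p=PT^{-1}.
$$
Thus $P$ is zero on $R$ and is the operator $T+U$ of \cite{ER3} on
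$\La$, and the structure function is $q(z,w)=q^{2G_p}$.

Clearly $p\in\cI_+$. The condition on $\tau$ says that $P+P^*=T$.
Moreover $P^*$ takes its values in $R_\hbar$, which is stable under
$\pa$ and killed by $P$. Therefore
\begin{equation}\label{ER:cond}
p+p^\dagger=1,\qquad p(\si-1)p^\dagger=0.
\end{equation}

Write the Cartan currents as $K^+=q^a$, $K^-=q^b$. Their definition is
$a[\eps]=h^+[P^*\eps]$ and $b[r+\la]=h^-[\la]$, for $r\in R$,
$\la\in\La$. The map $r+\la\mapsto r+P\la$ is invertible, so we can
collect the Cartan generators in one field $H$ by setting
$H[r+P\la]=h^+[r]+h^-[\la]$. With $k=TH$, we then have $a=pk$ and
$b=p^\dagger k$.

The relations of \cite[sect.~1.3]{ER3} that do not involve the
derivation, written additively and normalized as in
\cite[sect.~2.2]{ER2}, are
\begin{equation}\label{U1}
\begin{gathered}
{}[a(z),a(w)]=0,\qquad [a(z),b(w)]=\tfrac2\hbar G_{p(1-\si)},\\
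[b(z),b(w)]=\tfrac2\hbar G_{\si^{-1}p\si-p},\\
[a(z),e(w)]=2G_p\,e(w),\qquad
[b(z),e(w)]=2G_{\si^{-1}p^\dagger}\,e(w),\\
[a(z),f(w)]=-2G_p\,f(w),\qquad
[b(z),f(w)]=-2G_{p^\dagger}\,f(w),
\end{gathered}
\end{equation}
\begin{equation}\label{U2}
e(z)e(w)\approx q^{2G_p}e(w)e(z),\qquad
f(z)f(w)\approx q^{-2G_p}f(w)f(z),
\end{equation}
\begin{equation}\label{U3}
[e(z),f(w)]=\tfrac1\hbar\big(\delta(z,w)\,q^{a(z)}
-\si_z\delta(z,w)\cdot q^{-b(w)}\big).
\end{equation}
For any $p\in\cI_\pm$ satisfying (\ref{ER:cond}), we denote by $\cU(p)$
the algebra with generating fields $e,f,k$ and these relations. The
algebra $U_\hbar\G$ is the extension of $\cU(p)$ by a derivation, so
that $U_\hbar\G'=\cU(p)$.

In \cite{ER2,ER3}, the vertex relations (\ref{U2}) are imposed only for
certain regular pairs $(u_s,v_s)$, $s\in S$, with $v_s=u_sq^{2G_p}$ and
$u_s\equiv z_s-w_s$ mod $\hbar$. This makes no difference:

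\begin{lemma}
Any regular pair $(u,v)$ with $v=uq^{2G_p}$ is a combination of the
$(u_s,v_s)$ with regular coefficients.
\end{lemma}

{\em Proof.} Say $p\in\cI_+$; the other case is symmetric. Let a bar
denote reduction mod $\hbar$. The coefficient of $\hbar$ in $v$ shows
that $\bar u\bar G_p$ is regular. Hence
$\bar u\delta=\bar u\bar G_p+\bar u\bar G_{p^\dagger}$ is the kernel of
an operator of $\cI_-$. This operator is multiplication by
$\bar u(z,z)$, so $\bar u(z,z)=0$. Thus $\bar u$ lies in the ideal
generated by the $z_s-w_s$. Subtract the corresponding combination of
the $(u_s,v_s)$, divide by $\hbar$, and repeat.
\hfill\qed\medskip

\section{Changing the structure function}\label{dressing}

\subsection{The algebras $\cA(p)$}

We now drop the second condition of (\ref{ER:cond}), which is the one
that remembers the ring $R$. Let $p\in\cI_\pm$ satisfy $p+p^\dagger=1$.
Set
$$
N=p+\si p^\dagger,\qquad \Omega=N(\si^{-1}-1),\qquad \ka=pN^{-1}.
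$$
The operator $N$ is invertible because $N\equiv1$ mod $\hbar$. We have
\begin{equation}\label{N}
N=\si+(1-\si)p,\quad N^\dagger=1+p(\si^{-1}-1),\quad
\Omega=(1-\si)N^\dagger=-\Omega^\dagger,
\end{equation}
where the third identity follows from the first two. Also
$\Omega\in\hbar\cE$, $\ka\in\cI_\pm$, and
$\ka-1=-\si p^\dagger N^{-1}\in\cI_\mp$. Define $\cA(p)$ by the
relations
\begin{equation}\label{A1}
\begin{gathered}
{}[h(z),h(w)]=\tfrac2\hbar G_\Omega,\\
[h(z),e(w)]=2G_1\,e(w),\qquad [h(z),f(w)]=-2G_N\,f(w),
\end{gathered}
\end{equation}
\begin{equation}\label{A2}
e(z)e(w)\approx q^{2G_\ka}e(w)e(z),\qquad
f(z)f(w)\approx q^{-2G_p}f(w)f(z),
\end{equation}
\begin{equation}\label{A3}
[e(z),f(w)]=\tfrac1\hbar\big(\delta(z,w)\,q^{(\ka h)(z)}
-\si_z\delta(z,w)\cdot q^{((\ka-1)h)(z)}\big).
\end{equation}

\begin{prop}\label{UA}
If $p$ satisfies (\ref{ER:cond}), then $\ka=p$, and the change of
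generators $h=a+\si b=Nk$ identifies $\cU(p)$ with $\cA(p)$.
\end{prop}

{\em Proof.} Since $N=1+(\si-1)p^\dagger$, we have $pN=p$, and so
$p^\dagger N=\si p^\dagger$. Hence $\ka=p$, $a=ph$ and
$b=\si^{-1}p^\dagger h$. By (\ref{shift}), relations (\ref{U2}),
(\ref{U3}) are the same as (\ref{A2}), (\ref{A3}).

The same formulas show that (\ref{A1}) gives the last two lines of
(\ref{U1}). The adjoint of (\ref{ER:cond}) is
$p(\si^{-1}-1)p^\dagger=0$, that is, $p(\si^{-1}-1)p=p(\si^{-1}-1)$.
Therefore
\begin{gather*}
p\,\Omega\,p^\dagger=0,\qquad p\,\Omega\,p\si=p(1-\si),\\
\si^{-1}p^\dagger\,\Omega\,p\si=p^\dagger(\si^{-1}-1)p\si
=\si^{-1}p\si-p,
\end{gather*}
which gives the other brackets in (\ref{U1}). Conversely, the brackets
of $a$ and $b$ determine those of $h=a+\si b$, so (\ref{U1}) implies
(\ref{A1}).
\hfill\qed\medskip

We call $p$ \emph{admissible} if $p\in\cI_+$ and $p+p^\dagger=1$. If
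$p$ and $p'$ are admissible, then $p'-p=p^\dagger-p'^\dagger$ lies in
both $\cI_+$ and $\cI_-$. Thus
\begin{equation}\label{diff}
p'-p\in\cI_0,\qquad (p'-p)^\dagger=-(p'-p).
\end{equation}

\subsection{Exchange factors}

Fix an admissible $p$. We record relations (\ref{A1}), (\ref{A2}) in a
form on the free left $\cE$-module with basis $\bfe,\bff,\bfh$. The
form satisfies $(A\bfx,B\bfy)=A(\bfx,\bfy)B^\dagger$, and its values on
the basis are
\begin{equation}\label{table}
\begin{array}{c|ccc}
(\bfx,\bfy)&\bfy=\bfe&\bfy=\bff&\bfy=\bfh\\ \hline
\bfx=\bfe&\ka&0&-1\\
\bfx=\bff&0&-p&N^\dagger\\
\bfx=\bfh&1&-N&\Omega
\end{array}
\end{equation}
We have $(\bfy,\bfx)=-(\bfx,\bfy)^\dagger$ whenever $\bfx$ or $\bfy$
lies in $\cE\bfh$.

Given $B,C\in\cI_0$ and $g\in\cE$, define fields in $\cA(p)$ and
corresponding symbols by
\begin{equation}\label{dress}
\begin{aligned}
e'&=q^{Ch}e,& f'&=f\,q^{Bh},& h'&=gh,\\
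\bfe'&=\bfe+C\bfh,\quad& \bff'&=\bff+B\bfh,\quad& \bfh'&=g\bfh.
\end{aligned}
\end{equation}
Note that $(\bff',\bfe')=-(\bfe',\bff')^\dagger$.

\begin{lemma}\label{exchange}
The fields $e',f',h'$ satisfy (\ref{A1}) and (\ref{A2}), with each
entry $(\bfx,\bfy)$ of (\ref{table}) replaced by $(\bfx',\bfy')$. If
$(\bfe',\bff')=0$, then
$$
[e'(z),f'(w)]=q^{(Ch)(z)}\,[e(z),f(w)]\,q^{(Bh)(w)}.
$$
\end{lemma}

{\em Proof.} Attach the symbol $A\bfh$ to the field $q^{Ah}$, for
$A\in\cI_0$. If $x$ is $e$, $f$ or such an exponential, (\ref{A1}) gives
\begin{align*}
[h(z),x(w)]&=2G_{(\bfh,\bfx)}\,x(w),\\
q^{(Ah)(z)}x(w)&=q^{2G_{(A\bfh,\bfx)}}\,x(w)\,q^{(Ah)(z)}.
\end{align*}
The first formula and the Leibniz rule give the brackets of $h'$. In
the second formula the scalar factor is regular and invertible.

Let $x,y\in\{e,f\}$. In $x'(z)y'(w)$ and $y'(w)x'(z)$, move the
exponentials $q^{Ch}$ to the left and the $q^{Bh}$ to the right,
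putting them in the same order in both products. We get
$$
x'(z)y'(w)=r_1\,L_1x(z)y(w)L_2,\qquad
y'(w)x'(z)=r_2\,L_1y(w)x(z)L_2,
$$
where $L_1,L_2$ are products of exponentials and $r_1,r_2$ are
invertible regular functions. The ratio $r_1/r_2$ is the product of the
three exchange factors that involve an exponential, so
$$
r_1/r_2=q^{2G_{(\bfx',\bfy')-(\bfx,\bfy)}}.
$$
For $x=y$, a regular pair with $v=uq^{2G_{(\bfx',\bfx')}}$ therefore
satisfies $vr_2=ur_1q^{2G_{(\bfx,\bfx)}}$, and the vertex relation for
$x'$ follows from that for $x$. For $x=e$, $y=f$, we have $r_1=1$, and
$r_2=1$ if $(\bfe',\bff')=0$.
\hfill\qed\medskip

In the next lemma we adjust only two entries of the table. The others
then take care of themselves.

\begin{lemma}\label{linear}
Let $p'$ be admissible, with associated operators $N',\Omega',\ka'$.
There exist $B,C\in\cI_0$ such that, for $g=1+(1-\si)B$, the pairings
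of $\bfe',\bff',\bfh'$ form the table (\ref{table}) of $p'$, and
\begin{equation}\label{kappa}
\ka'g=\ka+B+C.
\end{equation}
\end{lemma}

{\em Proof.} Since $\Omega\in\hbar\cE$, the equation
$$
B=\tfrac12\,(p'-p+B\Omega B^\dagger)\,N^{-1}
$$
is solved by iteration, and $B\in\cI_0$ by (\ref{diff}). The operator
in brackets is antisymmetric, so $N^\dagger B^\dagger=-BN$. Set
$C=-B^\dagger(N-\Omega B^\dagger)^{-1}\in\cI_0$. Then
\begin{align*}
(\bff',\bff')&=-p-BN+N^\dagger B^\dagger+B\Omega B^\dagger=-p',\\
(\bfe',\bff')&=-B^\dagger-CN+C\Omega B^\dagger=0.
\end{align*}

Put $\chi=(\ka+B+C)g^{-1}$, and consider the two elements
\begin{align*}
\nu&=\bfh-(1-\si)\bff=\bfh'-(1-\si)\bff',\\
\rho&=\bfe+\bff-\ka\bfh=\bfe'+\bff'-\chi\bfh'.
\end{align*}
By (\ref{N}) and $\ka N=p$, the pairings of $\nu$ with
$\bfe,\bff,\bfh$ are $1,-\si,0$, and those of $\rho$ are $0,0,0$. As
both elements are orthogonal to $\cE\bfh$, their pairings with
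$\bfe',\bff',\bfh'$ have the same values. For $\nu$, this reads
\begin{gather*}
(\bfh',\bfe')=1,\qquad (\bfh',\bff')=-\si-(1-\si)p'=-N',\\
(\bfh',\bfh')=(1-\si)(\bff',\bfh')=(1-\si)N'^\dagger=\Omega'.
\end{gather*}
Next, $(\rho,\bff')=0$ reads $\chi N'=p'$, so that $\chi=\ka'$.
Finally, $(\rho,\bfe')=0$ reads $(\bfe',\bfe')=\chi$.
\hfill\qed\medskip

\subsection{Independence of $p$}

\begin{thm}\label{indep}
For any admissible $p$ and $p'$, the topological
$\CC[K][[\hbar]]$-algebras $\cA(p)$ and $\cA(p')$ are isomorphic. The
isomorphism is the identity on generators modulo $\hbar$.
\end{thm}

{\em Proof.} Take $B,C,g$ as in Lemma \ref{linear}. By Lemma
\ref{exchange}, the fields (\ref{dress}) satisfy relations (\ref{A1}),
(\ref{A2}) of $\cA(p')$. By the same lemma and (\ref{shift}),
$$
[e'(z),f'(w)]=\tfrac1\hbar\big(\delta(z,w)\,E_+(z)
-\si_z\delta(z,w)\cdot E_-(z)\big),
$$
where $E_+=q^{Ch}q^{\ka h}q^{Bh}$ and
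$E_-=q^{Ch}q^{(\ka-1)h}q^{\si Bh}$.

The brackets of $h$ are central. So if one of $A_1,A_2$ is in $\cI_0$
and the other in $\cI_\pm$, then
$$
q^{A_1h}q^{A_2h}=q^{(A_1+A_2)h+\gamma},\qquad
\gamma(z)=G_{A_1\Omega A_2^\dagger}(z,z)\in\hbar\cK_\hbar .
$$
Each reordering here involves two factors $\hbar h$, so this identity
may be divided by $\hbar$ without any flatness assumption. By
(\ref{kappa}), we have $C+\ka+B=\ka'g$ and
$C+\ka-1+\si B=(\ka'-1)g$. Hence
$$
E_+=q^{\ka'h'+\gamma_+},\qquad E_-=q^{(\ka'-1)h'+\gamma_-},
$$
for some scalar functions $\gamma_\pm\in\hbar\cK_\hbar$. To remove
them, set
$$
h''=h'+\gamma_+-\gamma_-,\qquad
e''=q^{\ka'(\gamma_+-\gamma_-)-\gamma_+}\,e'.
$$
This does not affect (\ref{A1}) or (\ref{A2}), and it replaces $E_+$
and $E_-$ by $q^{\ka'h''}$ and $q^{(\ka'-1)h''}$. Thus $e'',f',h''$
satisfy all the relations of $\cA(p')$.

Write $\cA(p)=F/J$ and $\cA(p')=F/J'$. We have constructed a continuous
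endomorphism $\Phi$ of $F$ with $\Phi(J')\subset J$ and
$\Phi\equiv\operatorname{id}$ mod $\hbar$. Exchanging $p$ and $p'$, we
get $\Psi$ with $\Psi(J)\subset J'$ and $\Psi\equiv\operatorname{id}$
mod $\hbar$. The map $\Phi\Psi$ preserves $J$. So does its inverse
$\sum_{n\ge0}(\operatorname{id}-\Phi\Psi)^n$, because $J$ is closed.
Hence $\Phi\Psi$ induces an automorphism of $\cA(p)$, and likewise
$\Psi\Phi$ induces one of $\cA(p')$. Therefore $\Phi$ induces an
isomorphism.
\hfill\qed\medskip

\section{Local algebras and the tensor product decomposition}
\label{local}

\subsection{The algebras $U_{\hbar,\eta}\G'$}

Let $\cK=\CC((z))$, with a nonzero differential $\eta$. Admissible
operators exist: if $\pi_0$ is the projection on $\CC[[z]]$ along
$z^{-1}\CC[z^{-1}]$, then $\frac12(\pi_0+1-\pi_0^\dagger)$ is one. We
set $U_{\hbar,\eta}\G'=\cA(p)$ for any admissible $p$. By
Thm.~\ref{indep}, this algebra depends only on $\eta$, up to a change
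of coordinate.

Recall that if $\eta$ has order $n$ and residue $c$, then in a suitable
coordinate it is equal to
\begin{equation}\label{normal}
z^ndz\quad(n\ge0),\qquad c\,dz/z\quad(n=-1),\qquad
(z^n+c/z)\,dz\quad(n\le-2).
\end{equation}

\subsection{The differentials $z^ndz$}\label{blocks}

Let us check that for $\eta=z^ndz$ we recover the algebras of
\cite[sect.~3]{ER3}. Let $\pi$ multiply $z^j$ by $1$, $\frac12$ or $0$,
according as $j$ is greater than, equal to or less than $-(n+1)/2$.
Let $R$ be the span of the $z^j$ with $j\le-(n+1)/2$.

\subsubsection{The case $n\ge0$}
The algebra of \cite{ER3} is $\cU(PT^{-1})$, where
$P_z\delta=(T\pi)_z\delta+\tau$, and $\tau\in(R\otimes R)[[\hbar]]$ is
such that $P+P^*=T$. (For odd $n$, the middle Cartan mode is shared
between $K^+$ and $K^-$.) Here $P\in\cI_+$, $P^*$ takes its values in
$R_\hbar$, and $P$ kills $R^\perp\supset\pa R$. So (\ref{ER:cond})
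holds, and by Prop.~\ref{UA} this algebra is $U_{\hbar,z^ndz}\G'$.

\subsubsection{The case $n=-1$}
The same argument applies with $\tau=0$. Now
$q^{2G_p}=(z-qw)/(qz-w)$, and (\ref{U1})--(\ref{U3}) are the relations
of the quantum affine algebra in Drinfeld's realization \cite{Dr}, as
in \cite{ER3}. Multiplying $\eta$ by $c$ divides $\pa$ and $\delta$ by
$c$. After multiplying $h(z)$ by $c$ and $e(z)$ by $c^2$, we therefore
get $U_{\hbar,c\,dz/z}\G'\simeq U_{\hbar/c,dz/z}\G'$.

\subsubsection{The case $n\le-2$}
Here \cite{ER3} uses the relations attached to $z^{-n-2}dz$. We read
this convention through the inversion $z\mapsto1/z$, the completion
being taken at the pole. Inversion turns the pairing of $z^{-n-2}dz$
into that of $z^ndz$, and $\pa$ into $-\pa$. After changing $K$ to
$-K$, the relations are those of $\cU(p)=\cA(p)$ for $z^ndz$, with $p$
satisfying (\ref{ER:cond}) but lying in $\cI_-$. Then $p^\dagger$ is
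admissible, and the following lemma identifies this algebra with
$U_{\hbar,z^ndz}\G'$.

\begin{lemma}
If $p\in\cI_-$ satisfies (\ref{ER:cond}), then
$\cA(p)\simeq\cA(p^\dagger)$.
\end{lemma}

{\em Proof.} Let $\tilde N=p^\dagger+\si p$, $\tilde\Omega$,
$\tilde\ka$ be the operators attached to $p^\dagger$. From $pN=p$ and
$p^\dagger N=\si p^\dagger$, we get
$$
\tilde NN=\si,\qquad \tilde N\Omega\tilde N^\dagger=\tilde\Omega,
\qquad \tilde\ka=\si p^\dagger\si^{-1}.
$$
Make the invertible substitution $\tilde e=\si f$, $\tilde f=e$,
$\tilde h=-\tilde Nh$. The first two identities turn (\ref{A1}) for $p$
into (\ref{A1}) for $p^\dagger$. The third does the same for
(\ref{A2}), after exchanging $z$ and $w$. Finally
$\tilde\ka\tilde h=-p^\dagger h$ and $(\tilde\ka-1)\tilde h=\si ph$. So
exchanging $z$ and $w$ in (\ref{A3}) for $p$, applying $-\si_z$ and
using (\ref{shift}) gives (\ref{A3}) for $p^\dagger$.
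\hfill\qed\medskip

\subsection{The decomposition}

\begin{thm}\label{main}
Let $U_\hbar\G'$ be attached to $(X,\omega,S)$, for any choice of $\La$
and $\tau$, and let $\omega_s$ be the germ of $\omega$ at $s$. There is
an isomorphism of topological $\CC[[\hbar]]$-algebras
$$
U_\hbar\G'\ \simeq\
\Big(\widehat{\bigotimes_{s\in S}}\ U_{\hbar,\omega_s}\G'\Big)
\Big/\big(K^{(s)}-K^{(t)}\big),
$$
taking $K$ to the common value of the central generators $K^{(s)}$.

Let $n_s$ and $c_s$ be the order and the residue of $\omega$ at $s$. If
$c_s=0$, the factor at $s$ is $U_{\hbar,z^{n_s}dz}\G'$. If $n_s=-1$, it
is the quantum affine algebra $U_{\hbar/c_s,dz/z}\G'$. In the remaining
case it is $U_{\hbar,(z^{n_s}+c_s/z)dz}\G'$.
\end{thm}

{\em Proof.} By sect.~\ref{global} and Prop.~\ref{UA}, we have
$U_\hbar\G'=\cA(p)$ with $p$ admissible. Choose an admissible $p_s$ for
each $(\CC((z_s)),\omega_s)$. Then $p'=\oplus_sp_s$ is admissible, so
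$U_\hbar\G'\simeq\cA(p')$ by Thm.~\ref{indep}.

Every operator in the relations of $\cA(p')$ preserves the summands of
$\cK$. For $z$ at $s$ and $w$ at $t\neq s$, all the kernels therefore
vanish, and (\ref{A1})--(\ref{A3}) say that the fields at $s$ commute
with those at $t$. For $z$ and $w$ at the same point $s$, they are the
relations of $\cA(p_s)$, with the same $K$ for all $s$. This is the
presentation of the tensor product with its central generators
identified. The description of the factors follows from (\ref{normal})
and sect.~\ref{blocks}.
\hfill\qed\medskip

\begin{thebibliography}{JKOS}

\bibitem[Dr]{Dr} V. Drinfeld, {\em A new realization of Yangians and
quantized affine algebras}, Soviet Math. Dokl. 36 (1988), 212--216.

\bibitem[EF]{EF} B. Enriquez, G. Felder, {\em Coinvariants for Yangian
doubles and quantum Knizhnik-Zamolodchikov equations},
arXiv:q-alg/9707012.

\bibitem[EPR]{EPR} B. Enriquez, S. Pakuliak, V. Rubtsov, {\em Basic
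representations of quantum current algebras in higher genus},
arXiv:math/0509050.

\bibitem[ER1]{ER1} B. Enriquez, V. Rubtsov, {\em Quantum groups in
higher genus and Drinfeld's new realizations method
($\mathfrak{sl}_2$ case)}, Ann. Sci. \'Ecole Norm. Sup. (4) 30 (1997),
821--846; arXiv:q-alg/9601022.

\bibitem[ER2]{ER2} B. Enriquez, V. Rubtsov, {\em Quasi-Hopf algebras
associated with $\mathfrak{sl}_2$ and complex curves}, Israel J. Math.
112 (1999), 61--108; arXiv:q-alg/9608005.

\bibitem[ER3]{ER3} B. Enriquez, V. Rubtsov, {\em Some examples of
quantum groups in higher genus}, arXiv:math/9801037.

\bibitem[JKOS]{JKOS} M. Jimbo, H. Konno, S. Odake, J. Shiraishi,
{\em Elliptic algebra $U_{q,p}(\widehat{\mathfrak{sl}}_2)$: Drinfeld
currents and vertex operators}, arXiv:math/9802002.

\bibitem[T]{T} J. Tate, {\em Residues of differentials on curves},
Ann. Sci. \'Ecole Norm. Sup. (4) 1 (1968), 149--159.

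\end{thebibliography}

\end{document}
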